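# A short proof of the spectral Llarull theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spectral Llarull theorem of Chai, Pyo and Wan, in all dimensions and for all $c>1/4$. A conformal change makes the manifold complete and turns the singular Dirac equation of the problem into a classical Callias equation. One solution of that equation, inserted into one integral inequality, gives the rigidity. No boundary value problem is needed, and the potential is never perturbed.

## 1. Introduction

For a Riemannian manifold $(M,g)$ with scalar curvature $R_g$, put
$$\Lambda_c(g)=\inf\Big\{\int_M |du|^2+cR_gu^2 \;:\; u\in H^1_0(M),\ \int_M u^2=1\Big\}.$$
Fix $n\ge3$, $c>\frac14$ and $\Lambda>0$. Set $\kappa=1/c$ and
$$N=n-1+\frac{4}{4-\kappa}. \tag{1}$$
The model metric on $(0,\pi/b)\times S^{n-1}$ is $g_0=dt^2+a^2\sin^2(bt)\,g_{S^{n-1}}$, where $a,b>0$ satisfy
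$$b^2=\frac{\kappa\Lambda}{N(N-1)},\qquad a^2b^2=\frac{(n-1)(n-2)}{(N-1)(N-2)}. \tag{2}$$
We check in §6 that $\Lambda_c(g_0)=\Lambda$. (The introduction of [CPW] prints $\Lambda$ where (2) has $\kappa\Lambda$. This only rescales $g_0$. The normalization (2) is the one that gives $\Lambda_c(g_0)=\Lambda$, and it agrees with [CPW, §3].)

**Theorem A** (Chai–Pyo–Wan [CPW, Theorem 1.3]). *Let $(M^n,g)$ be a connected, noncompact spin manifold without boundary, not assumed complete, with $\Lambda_c(g)\ge\Lambda$. Let $\Phi:(M,g)\to((0,\pi/b)\times S^{n-1},g_0)$ be smooth, proper, $1$-Lipschitz and of nonzero degree. Then $\Phi$ is a Riemannian isometry and $\Lambda_c(g)=\Lambda$.*

### Previous proofs

Llarull [Ll] proved scalar curvature rigidity of the round sphere. Cecchini–Zeidler [CZ] treated odd-dimensional log-concave warped bands. Bär–Brendle–Hanke–Wang [BBHW] and Wang–Xie [WX] treated the sphere with two antipodal points removed, which is the limit $c\to\infty$ of Theorem A. Chai–Wan [CW] recently proved spectral versions by $\mu$-bubbles, in dimensions three and four and with additional hypotheses at the cone points.

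The only proof of Theorem A in full that I know is the one in [CPW]. It exhausts $M$ by compact bands and solves a boundary value problem on each, with a two-parameter perturbation of the potential to dominate the mean curvature of the boundary. In even dimensions it symmetrizes the spinor on $M\times S^1$ and carries a third parameter through the curvature estimates. Rigidity is then extracted by contradiction, using a Poincaré-type inequality and a theorem on zero sets of spinors.

### What is new

The proof below rests on two observations.

1. Let $\rho$ be the warping function. The metric $\rho^{-2}g$ is complete, and passing to it turns the singular potential $\frac N2\rho'/\rho$ into the bounded potential $\frac N2\rho'$, whose limits at the two ends have opposite signs. The classical Callias index theorem then gives an exact solution of the unperturbed equation on all of $M$.
2. One Cauchy–Schwarz inequality shows that the spectral hypothesis acts like a pointwise hypothesis in dimension $N$. The resulting estimate holds for all compactly supported spinors, so the solution can simply be cut off.

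These replace the bands, the boundary terms, the perturbed potentials, the symmetrization, the Poincaré inequality and the theorem on zero sets. The parity of $n$ matters only for the existence of the spinor. The spectral hypothesis, which is a Dirichlet condition, is applied only to compactly supported functions.

Several ingredients are borrowed. The twisting bundle, its curvature estimate and the use of a large circle are Llarull's. The potential is that of [CPW], following [CZ]. The use of a Kato-type inequality for Callias operators under spectral bounds comes from Hirsch–Kazaras–Khuri–Zhang [HKKZ]. The decay estimate is Agmon's weight argument.

It costs nothing to allow a more general warping function. Let $\rho\in C^\infty[0,T]$ satisfy
$$\rho(0)=\rho(T)=0,\qquad \rho'(0)>0>\rho'(T),\qquad \rho>0\ \text{ and }\ (\log\rho)''<0\ \text{ on }(0,T).$$
For $0\le\kappa<4$ define $N\geq n$ by (1), and put
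$$h=\frac N2\,\frac{\rho'}{\rho},\qquad \sigma=\frac{(n-1)(n-2)}{\rho^2}-\frac{4(N-1)}{N}\,(h^2+h'). \tag{3}$$
Note that $h'<0$.

**Theorem B.** *Let $(M^n,g)$, $n\ge 3$, be a connected spin manifold without boundary. Let*
$$\Phi=(t,\varphi):(M,g)\to\big((0,T)\times S^{n-1},\ dt^2+\rho^2g_{S^{n-1}}\big)$$
*be smooth, proper, $1$-Lipschitz and of nonzero degree. Suppose that*
$$\int_M\kappa|du|^2+R_gu^2\ \ge\ \int_M\sigma(t)\,u^2 \tag{4}$$
*for all compactly supported Lipschitz functions $u$. Then $\Phi$ is a Riemannian isometry.*

Theorem A is the case $\rho=a\sin bt$ (see §6). The case $\kappa=0$, $\rho=\sin t$ is the punctured sphere theorem of [BBHW, WX]. Theorem B also contains the variant [CPW, Theorem 1.5] for warping functions with conical tips as above.

We regard functions of $t$ as functions on $M$. The norm $|d\varphi|$ is the Hilbert–Schmidt norm. Since $\Phi$ is $1$-Lipschitz and $d\varphi$ has rank at most $n-1$,
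$$|dt|\le1,\qquad |d\varphi|^2\le\frac{n-1}{\rho^2}. \tag{5}$$
We will show that both are equalities.

## 2. Standard facts

Let $(X,g)$ be a spin manifold, $E$ a Hermitian bundle with metric connection, and $D$ the Dirac operator twisted by $E$. We call the sections on which $D$ acts spinors.

**The Lichnerowicz formula** [LM, Theorem II.8.17] reads
$$D^2=\nabla^*\nabla+\tfrac14R_g+\mathcal R,\qquad \mathcal R=\sum_{j<k}e_je_k\otimes R^E(e_j,e_k).$$
Our bundles $E$ will be pullbacks of the spinor bundle $\mathbb S=\mathbb S^+\oplus\mathbb S^-$ of the unit sphere $S^{2m}$. For orthonormal $v,w$, the curvature $R^{\mathbb S}(v,w)$ is Clifford multiplication by $\pm\frac12vw$. Hence, for all $v,w$,
$$\|R^{\mathbb S}(v,w)\|\le\tfrac12|v||w|. \tag{6}$$

**Conformal covariance** [LM, Theorem II.5.24]. Let $\dim X=n$ and $\hat g=\rho^{-2}g$, and keep $E$ and its connection fixed. Under the usual fibrewise isometry of spinor bundles,
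$$\hat D\big(\rho^{(n-1)/2}\psi\big)=\rho^{(n+1)/2}D\psi. \tag{7}$$

**Callias operators.** For a smooth real function $f$ we have $(D\mp if)(D\pm if)=D^2+f^2\pm i\,df\cdot{}$. So compactly supported spinors satisfy
$$\|(D\pm if)\xi\|^2\ \ge\ \|D\xi\|^2+\int_X(f^2-|df|)\,|\xi|^2. \tag{8}$$

Now let $X$ be complete. Call $f$ *admissible* if $f$ and $df$ are bounded and $f^2-|df|$ has a positive lower bound outside some compact set $K_0$. Compactly supported smooth spinors are dense in $\operatorname{dom}D=\{\xi\in L^2:D\xi\in L^2\}$ for the graph norm [LM, Theorem II.5.7]. Thus, for admissible $f$, (8) holds on $\operatorname{dom}D$. By (8) and Rellich's lemma, the operators $D\pm if$ have finite-dimensional kernel and closed range. In particular, each is bounded below if it is injective.

**The Callias index theorem** ([An, Theorem 1.5], [Bu, Theorem 2.9]; for these exact hypotheses see [BC, §2] with $A=\mathbb C$). *Let $X$ be complete and odd-dimensional, and let $f$ be admissible. Take a compact smooth domain containing $K_0$ in its interior, and let $\Sigma$ be the part of its boundary where $f>0$. Then the index of $D+if$ is that of the twisted Dirac operator of $\Sigma$. That is, with a sign independent of $E$,*
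$$\dim\ker(D+if)-\dim\ker(D-if)=\pm\int_\Sigma\hat A(\Sigma)\operatorname{ch}(E).$$

We use only the following consequence.

$(\ast)$ *If $\dim X=2m+1$, the map $F:X\to S^{2m}$ has nonzero degree on $\Sigma$, and $E=F^*\mathbb S$, then one of $D\pm if$ has nonzero $L^2$-kernel.*

Indeed, $\operatorname{ch}\mathbb S^+-\operatorname{ch}\mathbb S^-$ is twice a generator of $H^{2m}(S^{2m};\mathbb Z)$ [LM, Proposition III.11.24]. So the indices for the summands $F^*\mathbb S^+$ and $F^*\mathbb S^-$ differ by $\pm2\deg(F|_\Sigma)$, and they cannot both vanish.

## 3. The inequality

In §§3–5 we assume the hypotheses of Theorem B and put $m=\lfloor n/2\rfloor$. A *Llarull bundle* is a bundle $E=(\beta\circ\varphi)^*\mathbb S$ on $M$, where $\beta:S^{n-1}\to S^{2m}$ is smooth and $1$-Lipschitz. Define
$$\mathcal E=\frac{N-1}{N}\,|h'|\,\big(1-|dt|\big)+\frac{n-2}{4}\Big(\frac{n-1}{\rho^2}-|d\varphi|^2\Big).$$
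Both terms are nonnegative by (5). For a smooth spinor $\xi$, define almost everywhere
$$\mathcal K(\xi)=|\nabla\xi|^2-\frac\kappa4\big|d|\xi|\big|^2-\frac1N|D\xi|^2 .$$

**Lemma 1.** *Let $E$ be a Llarull bundle and $\xi$ a smooth spinor. Then $\mathcal K(\xi)\ge0$. If $\xi$ has compact support, then*
$$\int_M\mathcal K(\xi)+\mathcal E|\xi|^2\ \le\ \frac{N-1}{N}\,\|(D\pm ih)\xi\|^2. \tag{9}$$

*Proof.* At a point where $|\xi|$ is differentiable, choose an orthonormal frame such that the gradient of $|\xi|$ is a multiple of $e_1$. Then $\big|d|\xi|\big|\le|\nabla_1\xi|$. Since $N=(1-\frac\kappa4)^{-1}+(n-1)$, Cauchy–Schwarz gives
$$|D\xi|^2\le\Big(\sum_{j}|\nabla_j\xi|\Big)^2\le N\Big(\big(1-\tfrac\kappa4\big)|\nabla_1\xi|^2+\sum_{j\ge2}|\nabla_j\xi|^2\Big)\le N\Big(|\nabla\xi|^2-\tfrac\kappa4\big|d|\xi|\big|^2\Big).$$
Thus $\mathcal K(\xi)\ge0$.

Next choose an orthonormal frame with $d\varphi(e_n)=0$. By (6),
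$$\|\mathcal R\|\le\frac12\sum_{j<k\le n-1}|d\varphi(e_j)|\,|d\varphi(e_k)|\le\frac{n-2}{4}\,|d\varphi|^2 .$$
The Lichnerowicz formula and (4), applied with $u=|\xi|$, now give
$$\begin{aligned}
\frac{N-1}{N}\|D\xi\|^2&=\int_M\mathcal K(\xi)+\frac14\Big(\kappa\big|d|\xi|\big|^2+R_g|\xi|^2\Big)+\langle\mathcal R\xi,\xi\rangle\\
&\ge\int_M\mathcal K(\xi)+\frac14\Big(\sigma-(n-2)|d\varphi|^2\Big)|\xi|^2 .
\end{aligned}$$
Combine this with (8) for $f=h$. The resulting coefficient of $|\xi|^2$ is
$$\frac14\Big(\sigma-(n-2)|d\varphi|^2\Big)+\frac{N-1}{N}\Big(h^2-|h'|\,|dt|\Big).$$
By (3) and $h'<0$, this equals $\mathcal E$. ∎

## 4. The spinor

Put $\hat g=\rho^{-2}g$ and $s=\int_{T/2}^{t}d\tau/\rho(\tau)$. The function $t:M\to(0,T)$ is proper, and $\rho$ vanishes to first order at $0$ and $T$. Hence $s:M\to\mathbb R$ is proper. Since $|ds|_{\hat g}=|dt|_g\le1$, **the metric $\hat g$ is complete**. Note also that $\varphi$ is $1$-Lipschitz for $\hat g$.

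The next lemma does not use the curvature hypothesis (4).

**Lemma 2.** *For some Llarull bundle and some choice of sign, there is a smooth spinor $\psi\not\equiv0$ on $(M,g)$ with*
$$(D\pm ih)\psi=0,\qquad\int_M\rho^{-2}|\psi|^2\,dV_g<\infty .$$

*Proof.* Put $f=\rho h=\frac N2\rho'$ and $\hat\psi=\rho^{(n-1)/2}\psi$. By (7) and $dV_{\hat g}=\rho^{-n}dV_g$, we must find $\hat\psi\not\equiv0$ with
$$(\hat D\pm if)\hat\psi=0,\qquad\int_M\rho^{-1}|\hat\psi|^2\,dV_{\hat g}<\infty. \tag{10}$$
Smoothness follows from elliptic regularity. In the rest of this proof, norms and integrals on $M$ refer to $\hat g$.

The function $f$ has a positive limit as $t\to0$ and a negative limit as $t\to T$. In both limits $|df|\le\frac N2\rho|\rho''|\to0$. So $f$ is admissible.

For the domain in the index theorem take $\{\tau\le t\le\tau'\}$, where $\tau,\tau'$ are regular values of $t$ close to $0$ and $T$. Then $\Sigma=\{t=\tau\}$. If $x$ is a regular value of $\varphi|_\Sigma$, then $(\tau,x)$ is a regular value of $\Phi$. It has the same preimages and, up to one overall sign, the same local degrees. Hence $\deg(\varphi|_\Sigma)=\pm\deg\Phi\ne0$.

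*An $L^2$ solution for odd $n$.* Take $\beta=\mathrm{id}$ and apply $(\ast)$ to $F=\varphi$.

*An $L^2$ solution for even $n$.* As in [BBHW, Lemma 2.3], we sweep out $S^n$ by parallels and return along a meridian. Fix $x_0\in S^{n-1}$. Choose a smooth nondecreasing $\gamma:[-\pi,\pi]\to[-\pi,\pi]$ that equals $-\pi,0,\pi$ near $-\pi,0,\pi$ respectively. Set
$$\beta_\theta(x)=\begin{cases}(x\sin\gamma(\theta),\ \cos\gamma(\theta)),&0\le\theta\le\pi,\\ (x_0\sin\gamma(\theta),\ \cos\gamma(\theta)),&-\pi\le\theta\le0.\end{cases}$$
This defines a smooth map $S^{n-1}\times S^1\to S^n$ of degree $\pm1$, and each $\beta_\theta$ is $1$-Lipschitz.

On $X=M\times S^1$ put $F(p,\theta)=\beta_\theta(\varphi(p))$ and $E=F^*\mathbb S$. The restriction of $E$ to $M\times\{\theta\}$ is a Llarull bundle. Let $\hat D_\theta$ be its Dirac operator. By (6),
$$[\nabla_{\partial_\theta},\hat D_\theta]=\sum_j e_j\otimes R^E(\partial_\theta,e_j)\quad\text{has norm at most }\ C:=\tfrac n2\max|\gamma'|. \tag{11}$$

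Suppose that $\hat D_\theta\pm if$ has trivial $L^2$-kernel for every $\theta$ and both signs. Then each of these operators is bounded below. Identify the bundles by parallel transport in $\theta\in[-\pi,\pi]$. Then (11) gives $\|\hat D_\theta-\hat D_{\theta'}\|\le C|\theta-\theta'|$. By compactness, the operators have a common lower bound $\varepsilon>0$.

Give $X$ the complete metric $\hat g+r^2d\theta^2$. As $n$ is even, its spinor bundle is the pullback of that of $M$. Its twisted Dirac operator is $D_X=\hat D_\theta+P$, where $P=r^{-1}e_0\cdot\nabla_{\partial_\theta}$ and $e_0=r^{-1}\partial_\theta$. The operator $P$ is symmetric and commutes with $f$, and $e_0$ anticommutes with $\hat D_\theta$. So for compactly supported $\Psi$,
$$\begin{aligned}
\|(D_X\pm if)\Psi\|^2&=\|(\hat D_\theta\pm if)\Psi\|^2+\|P\Psi\|^2+r^{-1}\big(e_0\cdot[\nabla_{\partial_\theta},\hat D_\theta]\Psi,\Psi\big)_{L^2}\\
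&\ge(\varepsilon^2-C/r)\,\|\Psi\|^2 .
\end{aligned}$$
By density, both $D_X\pm if$ are injective once $r>C/\varepsilon^2$. This contradicts $(\ast)$, because $f$ is admissible on $X$ and $F$ has nonzero degree on $\Sigma\times S^1$. Hence some $\hat D_\theta\pm if$ has nonzero $L^2$-kernel.

*Decay.* In either parity we now have a nonzero $\hat\psi\in L^2$ with $(\hat D\pm if)\hat\psi=0$. For $\delta>0$, the function $w=(\rho+\delta)^{-1/2}$ is bounded. Since $|dt|\le\rho$, it satisfies
$$|dw|\le\tfrac12|\rho'|\,w=N^{-1}|f|\,w .$$
Thus $w\hat\psi\in\operatorname{dom}\hat D$ and $(\hat D\pm if)(w\hat\psi)=dw\cdot\hat\psi$. Applying (8) to $w\hat\psi$ gives
$$\int_M\Big((1-N^{-2})f^2-|df|\Big)\,w^2|\hat\psi|^2\le0 .$$
The bracket is bounded and independent of $\delta$, and it has a positive lower bound outside a compact set $K$. Therefore
$$\int_{M\setminus K}w^2|\hat\psi|^2\le C'\int_K\rho^{-1}|\hat\psi|^2,$$
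with $C'$ independent of $\delta$. Letting $\delta\to0$ proves (10). ∎

## 5. Proof of Theorem B

We return to the metric $g$. Let $\psi$ be given by Lemma 2. Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-1,1]$ and $|\chi'|\le1$. The spinor $\xi_j=\chi(s/j)\,\psi$ has compact support. Since $|ds|_g\le1/\rho$, we have $|(D\pm ih)\xi_j|\le|\psi|/(j\rho)$. The integrand on the left of (9) is nonnegative, so
$$\int_{\{|s|<j\}}\mathcal K(\psi)+\mathcal E|\psi|^2\ \le\ \frac1{j^2}\int_M\rho^{-2}|\psi|^2\ \longrightarrow\ 0\qquad(j\to\infty).$$
Hence $\mathcal K(\psi)=0$ and $\mathcal E=0$ on the nonempty open set $U=\{\psi\ne0\}$.

On $U$, Kato's inequality and $\mathcal K(\psi)=0$ give
$$\big(1-\tfrac\kappa4\big)\big|d|\psi|\big|^2\le\tfrac1N|D\psi|^2=\tfrac1Nh^2|\psi|^2 .$$
So $\big|d\log|\psi|\big|$ is at most a constant times $|h|$, which is bounded on compact subsets of $M$. Consequently $|\psi|$ cannot reach zero along a smooth path starting in $U$. As $M$ is connected, $U=M$ and $\mathcal E\equiv0$.

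Since $h'<0$ and $n\ge3$, both inequalities in (5) are equalities. Therefore
$$\operatorname{tr}_g\big(dt^2+\rho^2\varphi^*g_{S^{n-1}}\big)=|dt|^2+\rho^2|d\varphi|^2=n .$$
The form $g-(dt^2+\rho^2\varphi^*g_{S^{n-1}})$ is nonnegative and has trace zero, so it vanishes. Thus $\Phi$ is a proper local isometry, and hence a covering map. The target is simply connected and $M$ is connected, so $\Phi$ is an isometry. ∎

## 6. Proof of Theorem A

Take $\rho=a\sin bt$, $T=\pi/b$ and $\kappa=1/c$. Then $h=\frac{Nb}{2}\cot bt$, and (3) and (2) give
$$\sigma=N(N-1)b^2+\frac{(n-1)(n-2)a^{-2}-(N-1)(N-2)b^2}{\sin^2bt}=\kappa\Lambda .$$
So $\Lambda_c(g)\ge\Lambda$ implies (4), and $\Phi$ is an isometry by Theorem B.

It remains to check that $\Lambda_c(g_0)=\Lambda$. We use the ground state found in [CPW, Appendix A]. Put $k=\rho'/\rho$, $q=2/(4-\kappa)$ and $v=\rho^q$. For the metric $g_0$,
$$R_{g_0}=\frac{(n-1)(n-2)}{\rho^2}-(n-1)(2k'+nk^2),\qquad\frac{\Delta v}{v}=qk'+q(q+n-1)k^2 .$$
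Since $2q=N-n+1$ and $\kappa q=2(N-n)$,
$$R_{g_0}-\kappa\frac{\Delta v}{v}=\frac{(n-1)(n-2)}{\rho^2}-(N-1)(2k'+Nk^2)=\sigma=\kappa\Lambda .$$
For compactly supported smooth $\eta$, integration by parts therefore gives
$$\int|d(v\eta)|^2+(cR_{g_0}-\Lambda)(v\eta)^2=\int v^2|d\eta|^2\ \ge\ 0. \tag{12}$$
The quadratic form on the left is continuous on $H^1_0$ by Hardy's inequality, since $R_{g_0}=O(\rho^{-2})$ and $n\ge3$. Hence $\Lambda_c(g_0)\ge\Lambda$.

Finally, let $\eta=\eta(t)$ vanish within distance $\delta$ of the tips and equal $1$ beyond distance $2\delta$, with $|\eta'|\le 2/\delta$. Since $v^2\rho^{n-1}=\rho^N$, the right side of (12) is $O(\delta^{N-1})$, while $\int(v\eta)^2$ stays bounded away from zero. Letting $\delta\to0$ gives $\Lambda_c(g_0)=\Lambda$. As $\Phi$ is an isometry, $\Lambda_c(g)=\Lambda$. ∎
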